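# Topological noise of delay reconstructions grows at the rate of topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dependence of the Čech barcode of a delay reconstruction on the embedding dimension $m$ is determined for chaotic systems. We count the bars that exceed a fixed length and are born below a fixed radius. For a mixing hyperbolic set of topological entropy $h$ and almost every smooth observable, their number is $e^{hm+O(\log m)}$ in every homological degree $k\ge2$. The rate $h$ is an upper bound for all smooth systems. It is attained, for generic Hölder observables, by surface diffeomorphisms and three-dimensional flows, including the Hénon, Lorenz and Rössler systems. Degree one is exceptional: for hyperbolic toral automorphisms the count is $O(m)$. For hyperbolic sets, the smallest coarse-grained data set that preserves the barcode is determined up to a polynomial factor.

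**Once a delay map is one-to-one, further delays do not change the topology of the reconstructed attractor. They do change its barcode. Computations in low embedding dimensions have suggested that short-lived holes fade as delays are added, and that this could identify the best dimension. It is proved here that for broad classes of chaotic systems such holes eventually multiply exponentially, and that their growth rate is the topological entropy.**

## I. INTRODUCTION

The embedding theorems [1], [2] allow an invariant set to be recovered from a scalar time series. Maletić, Zhao and Rajković [3] combined this reconstruction with a coarse-grained Čech filtration and computed barcodes for the Hénon, Lorenz and Rössler systems and for an ECG signal. They reported that the short bars of a given degree, the *topological noise*, become scarce or vanish when the embedding dimension is raised. They suggested choosing the dimension on this basis and left open whether the effect is generic. Garland, Bradley and Meiss [4] carried out a related numerical study with witness complexes.

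Rigorous descriptions of such barcodes exist for periodic [5] and quasiperiodic [6] signals, and the dimension selected by the false nearest neighbor method has recently been bounded [7]. We know of no theorem describing how the barcode of a chaotic signal depends on the embedding dimension. The general bounds on the number of long bars [8], [9] have constants that depend on the ambient dimension, which is the variable here.

We show that the number of bars grows exponentially with the embedding dimension, and we identify the exponent. Theorem 1 bounds it by the topological entropy $h$ in every degree $k$, whereas a direct count of simplices gives only $(k+1)h$. Theorem 2 gives the matching lower bound for hyperbolic sets in all degrees $k\ge2$. Theorem 3 treats the systems of [3] without assuming uniform hyperbolicity. Theorem 4 shows that the restriction $k\ge2$ is necessary. In these settings, a lasting disappearance of topological noise is therefore not a generic property of the reconstructed set.

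The closest work in spirit is the barcode entropy of Çineli, Ginzburg and Gürel [10], defined through Floer homology, and its version for geodesic flows [11]. From these works we take the idea of counting bars that are not too short. We also follow their overall plan: Yomdin's theory for the upper bound, hyperbolic sets for the lower bound, and Katok's horseshoes for equality. Their complexes are generated by orbits or chords of the system, while ours are determined by Euclidean distances between delay vectors, so the holes must be found by different arguments. The reduction to nets follows [8], [9]. Subcubes have been used before to produce homology, in complexes of hypercube graphs [12].

## II. THEORETICAL BACKGROUND

### A. Delay reconstruction

Let $M$ be a Riemannian manifold of dimension $D$ with distance $d$. Let $T$ be a $C^\infty$ diffeomorphism, or the time-$\tau$ map of a $C^\infty$ flow, defined near a compact invariant set $X\subset M$. For an observable $f$, the *signal* of $x\in X$ is the sequence $\hat x_i=f(T^ix)$, $i\in\mathbb Z$. The delay map and the reconstructed set are
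$$\Phi_m(x)=(\hat x_0,\dots,\hat x_{m-1}),\qquad A_m=\Phi_m(X)\subset\mathbb R^m .$$
The Euclidean norm of a vector or sequence is written $|\cdot|$. All observables are Hölder continuous, with exponent $\alpha$ and constant $H$. The letter $C$ denotes constants independent of $m$.

We call $f$ *faithful* if $\Phi_n$ is injective on $X$ for some $n$. Compactness then gives the following property.

**(F)** For each $\delta>0$ there is $\eta>0$ such that, if two signals differ by at most $3\eta$ throughout an interval of at least $n$ times, the two orbits are within $\delta$ throughout that interval.

Faithfulness is typical under the usual condition on periodic points:

**(P)** $X$ contains only finitely many points of $T$-period at most $2D+1$.

Under (P), adding almost any polynomial of degree at most $4D+2$ to a Lipschitz observable makes $\Phi_{2D+1}$ injective on $X$ [2], [13]. Here $M$ is regarded as embedded in a Euclidean space.

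Function spaces are taken on a compact neighborhood of $X$. As in [2], *almost every* refers to prevalence. *Generic* refers to a countable intersection of open dense sets.

### B. Čech filtration and the number of bars

For compact $A\subset\mathbb R^m$, let $A^r$ be the union of the open balls of radius $r$ centered on $A$. The barcode of $A$ in degree $k$ is that of $r\mapsto H_k(A^r)$, with coefficients in any fixed field. For finite $A$ this is the barcode of the Čech filtration.

We use two standard facts [14]. The rank of $H_k(A^r)\to H_k(A^{r'})$ is the number of bars containing $[r,r']$. The bottleneck distance between two barcodes is at most the Hausdorff distance between the sets.

Let $N_k(m;\varepsilon,R)$ be the number of degree-$k$ bars of $A_m$ that are longer than $\varepsilon$ and born at radius at most $R$. Its growth rate is
$$\hbar_k(R)=\lim_{\varepsilon\to0}\ \limsup_{m\to\infty}\frac1m\log^+N_k(m;\varepsilon,R).$$

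### C. Entropy and hyperbolic sets

Put $d_\ell(x,y)=\max_{0\le i<\ell}d(T^ix,T^iy)$. The balls $B_\ell(x,\delta)$ of this metric are the Bowen balls. A set is $(\ell,\delta)$-separated if its points are more than $\delta$ apart in $d_\ell$. We write $h$ for the topological entropy of $T$ on $X$.

A *basic set* $\Lambda\subset X$ is a compact, transitive, locally maximal hyperbolic set of the diffeomorphism or flow. We consider only those of positive entropy. Let $W^s(z)$ and $W^u(z)$ be the intersections with $\Lambda$ of the local strong stable and unstable manifolds of $z\in\Lambda$. We need the shadowing lemma and three standard properties [15], [16].

**(H1)** There are $\delta_0,C_0>0$ and $\lambda<1$ such that, if $x\in\Lambda$, $y\in X$ and $d(T^ix,T^iy)\le\delta_0$ for $0\le i\le\ell$, then for these $i$
$$d(T^ix,T^iy)\le C_0\big(\lambda^i d(x,y)+\lambda^{\ell-i}d(T^\ell x,T^\ell y)\big).$$
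For a flow this holds with $\lambda$ replaced by $1$. Indeed, the displayed estimate applies to the Poincaré maps between normal discs along the orbit of $x$. At each step the time lag changes by at most a constant times the transverse displacement, and these changes are summable.

**(H2)** $T$ contracts $W^s$, and $T^{-1}$ contracts $W^u$, at the exponential rate $\lambda$. If $u\in W^s(z)$ is close to $z$ and $z'\to z$ in $\Lambda$, then $W^s(z')$ contains points tending to $u$. The same holds for $W^u$. This follows from the local product structure.

**(H3)** Suppose the strong stable and unstable manifolds are curves. For $z\in\Lambda$ and $N\ge2$ there is $c_N\in(0,1)$ such that, for all small $\rho$, each of $W^s(z)$ and $W^u(z)$ contains $N$ points within $\rho$ of $z$ at mutual distances at least $c_N\rho$.

To see (H3), recall that these sets have no isolated points. By (H2) and compactness, each $W^u(T^\ell z)$ contains a point whose distance from $T^\ell z$ is bounded below. By bounded distortion, its $\ell$-th preimage lies at a distance from $z$ comparable to the reciprocal of the unstable derivative of $T^\ell$ at $z$. These reciprocals tend to zero with bounded consecutive ratios, which gives points at every scale. The stable case is symmetric.

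### D. Coarse-graining and the upper bound

**Lemma 1.** *For each $\gamma>0$ there are $\delta,C>0$ such that, for all $x\in X$, $\ell\ge1$ and $\rho\in(0,1)$, the set $B_\ell(x,\delta)\cap X$ is covered by at most $Ce^{\gamma\ell}\rho^{-2D}$ sets of $d_\ell$-diameter at most $\rho$. If $X$ is a basic set of a diffeomorphism, one may take $\gamma=0$.*

*Proof.* Yomdin's reparametrization theorem [17], in the form used in [18], covers $B_\ell(x,\delta)$ by the images of at most $Ce^{\gamma\ell}$ maps $\psi:[0,1]^D\to M$ such that $T^i\circ\psi$ is 1-Lipschitz for all $0\le i<\ell$. Subdivide each cube into cubes of diameter at most $\rho$.

For a basic set, take $\delta\le\delta_0/2$. Classify the points $y$ by the positions of $y$ and $T^{\ell-1}y$ to accuracy $\rho/2C_0$, and apply (H1). ∎

**Theorem 1.** *If $f$ is faithful, then for all $k\ge0$ and $\varepsilon,R>0$,*
$$N_k(m;\varepsilon,R)\le e^{hm+o(m)}.$$
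*If $X$ is a mixing basic set of a diffeomorphism, the bound improves to $m^Ce^{hm}$ for large $m$.*

*Proof.* Fix $\gamma$, and take $\delta$ from Lemma 1 and $\eta$ from (F). Coarse-grain $A_m$ by a maximal subset $P$ with mutual distances at least $\varepsilon/4$. Choose $\rho$ with $\sqrt m\,H\rho^\alpha<\varepsilon/4$ and $\rho^{-1}\le m^C$. The image under $\Phi_m$ of a set of $d_m$-diameter at most $\rho$ then contains at most one point of $P$. Since $X$ is covered by $Ce^{(h+\gamma)m}$ Bowen balls of radius $\delta$,
$$\#P\le m^Ce^{(h+2\gamma)m}. \tag{1}$$

Next fix $x$, and consider the points $y$ with $|\Phi_m(x)-\Phi_m(y)|\le2R+\varepsilon$. The two delay vectors differ by more than $3\eta$ in a bounded number of coordinates. By (F), $d(T^ix,T^iy)>\delta$ at no more than $J$ times $i\in[0,m)$, where $J$ is independent of $m$.

There are at most $(m+1)^J$ choices for these times. The remaining times form at most $J+1$ intervals, and Lemma 1 applies on each. At each exceptional time, cover $X$ by $C\rho^{-D}$ sets of diameter $\rho$. It follows that the number of points of $P$ within $2R+\varepsilon$ of a given one is at most
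$$(m+1)^J(C\rho^{-2D})^{2J+1}e^{\gamma m}\le m^Ce^{\gamma m}. \tag{2}$$

By stability, the bars counted by $N_k$ are matched with distinct bars of $P$ born at radius at most $R+\varepsilon/4$. These are created by distinct $k$-simplices of the Čech filtration of $P$. By (1) and (2), there are at most $m^Ce^{(h+(k+2)\gamma)m}$ such simplices. Since $\gamma$ is arbitrary, the first claim follows.

For a mixing basic set and small $\delta$, the largest $(\ell,\delta)$-separated set has between $C^{-1}e^{h\ell}$ and $Ce^{h\ell}$ points [19]. The whole argument then works with $\gamma=0$. ∎

### E. Detection of holes

A cycle built from a few orbits might be filled in by other parts of the attractor. We exclude this with cohomology classes of small support.

A *detector* in an open set $O\subset\mathbb R^m$ consists of an open set $U\subset O$ and a continuous map $g:U\to\mathbb R^k$ whose zero set $Z$ is closed in $O$. For a closed oriented $k$-manifold $S\subset O$, the set $S\cap Z$ is compact. Hence $g|_{S\cap U}$ has a Brouwer degree at $0$, which we call the *value* of the detector on $S$.

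**Lemma 2.** *Let $r<r'$. Suppose that for each $\xi$ in a finite set $\Xi$ there are a closed oriented $k$-manifold $S_\xi\subset A^r$ and a detector in $A^{r'}$ with value $\pm1$ on $S_\xi$ and value $0$ on every other $S_{\xi'}$. Then at least $\#\Xi$ bars of degree $k$ contain $[r,r']$.*

*Proof.* Put $O=A^{r'}$. Since $Z$ is closed in $O$, excision gives maps
$$H^k(\mathbb R^k,\mathbb R^k\setminus0)\xrightarrow{g^*}H^k(U,U\setminus Z)\cong H^k(O,O\setminus Z)\to H^k(O).$$
The image of the generator, evaluated on $[S]$, is the value of the detector on $S$. The classes $[S_\xi]$ are therefore linearly independent in $H_k(O)$. ∎

## III. APPLICATIONS OF THE METHOD

### A. Hyperbolic sets

In this subsection $X$ is a mixing basic set of a diffeomorphism and $f$ is faithful. Fix a small $\delta\le\delta_0$, and take $\eta$ from (F). By (H1), the signals of distinct points differ somewhere by more than $3\eta$. Define
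$$2s=\inf_{x\ne y}|\hat x-\hat y|,\qquad K=\{(x,y):|\hat x-\hat y|=2s\},$$
where the norm is taken over all of $\mathbb Z$.

The infimum is positive. It is finite because $X$ contains distinct orbits that converge exponentially in both time directions. It is attained: shift a minimizing sequence so that $|\hat x_0-\hat y_0|>3\eta$, pass to a limit and apply Fatou's lemma. Fatou's lemma also shows that the union of $K$ and the diagonal is closed. We call the elements of $K$ *closest pairs*.

**Theorem 2.** *Suppose that $K$ is totally disconnected. For every $k\ge2$ and $R>s\sqrt k$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all large $m$,*
$$C^{-1}e^{hm}\le N_k(m;\varepsilon,R)\le m^Ce^{hm}.$$
*The hypotheses hold for almost every $f\in C^p$, $1\le p<\infty$. If $X$ is a Cantor set, they hold for every faithful $f$.*

For example, consider the Hénon map in the horseshoe regime [20], observed through its first coordinate as in [3]. Then $\Phi_2$ is injective and $X$ is a Cantor set. Up to a polynomial factor, there are $2^m$ bars in each degree $k\ge2$.

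The upper bound is Theorem 1, and the statement about Cantor sets is immediate. Countable metric spaces are totally disconnected, so the statement about almost every observable follows from the next lemma. Its proof adapts a familiar argument for the generic uniqueness of minimizers; compare [21].

**Lemma 3.** *Almost every $f\in C^p$ is faithful and has countably many closest pairs.*

*Proof.* Basic sets of diffeomorphisms satisfy (P), so almost every $f$ is faithful.

On a small $C^p$ ball about a faithful observable, (F) holds uniformly with $2\eta$ in place of $3\eta$, and $s(f)$ is bounded. A nearly minimizing pair is therefore more than $\delta$ apart at boundedly many times, and (H1) gives $\sum_id(T^ix,T^iy)\le C$. Hence $s(f)$ is Lipschitz on that ball. A locally Lipschitz function on an open subset of a separable Banach space is Gâteaux differentiable at almost every point [22, Ch. 6].

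Let $f$ be a faithful point of differentiability, and let $(x,y)\in K$. For any $\psi\in C^p$, the squared distance between the $(f+t\psi)$-signals of $x$ and $y$ is at least $4s(f+t\psi)^2$, with equality at $t=0$. The derivative of $4s^2$ in the direction $\psi$ is thus $2\int\psi\,d\nu$, where
$$\nu=\sum_{i\in\mathbb Z}(\hat x_i-\hat y_i)(\delta_{T^ix}-\delta_{T^iy}).$$
Consequently this finite atomic measure is the same for all closest pairs. It is nonzero, because $\int f\,d\nu=4s^2$.

Fix an atom of $\nu$. One member of every closest pair lies on the orbit of this atom. For fixed $x$ and $J$, expansivity allows only finitely many $y$ with $d(T^ix,T^iy)\le\delta_0/2$ for all $|i|>J$. Hence $K$ is countable. ∎

The idea of the lower bound is that an orbit can follow either member of a closest pair, independently, at $k+1$ well separated times. The resulting delay vectors approximate the vertices of a cube. Because the pair is closest, no other orbit can fill the boundary of this cube too early.

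*Proof of the lower bound in Theorem 2.* Fix $(a,b)\in K$ and put
$$c=\tfrac12(\hat a+\hat b),\qquad w=\tfrac12(\hat a-\hat b),$$
so that $|w|=s$. For a sequence $q$, write $|q|_L^2=\sum_{|i|\le L}q_i^2$. For $y\notin\{a,b\}$, the parallelogram law gives
$$|\hat y-c|^2=\tfrac12\big(|\hat y-\hat a|^2+|\hat y-\hat b|^2\big)-s^2\ge3s^2. \tag{3}$$
The same holds for the midpoint of any closest pair. Fix $\kappa>0$ such that
$$\sqrt{(k+1)\kappa}+2\kappa+H(6C_0\kappa)^\alpha<\eta. \tag{4}$$

*Step 1: a neighborhood of the midpoint.* By (F), the orbits of $a$ and $b$ converge in both time directions. Choose $J$ such that $|w|_J^2>s^2-\kappa$, and such that $|w_i|<\kappa$ and $d(T^ia,T^ib)<\kappa$ for $|i|\ge J$.

Choose disjoint closed neighborhoods $B_a,B_b\subset X$ of $a,b$, whose points stay within $\kappa$ of the respective orbit for $|i|\le J+1$. Take them so small that $|\hat y-c|_J^2>s^2-\kappa$ on $B=B_a\cup B_b$.

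By (3) and compactness, there are $L_0\ge J$ and a closed neighborhood $V_0$ of $c$, in the product topology of $\mathbb R^{\mathbb Z}$, such that every $q\in V_0$ satisfies
$$|q-c|_J\le\kappa,\qquad |\hat y-q|_J^2\ge s^2-\kappa\ \ (y\in B),\qquad |\hat y-q|_{L_0}^2>2s^2\ \ (y\notin B). \tag{5}$$

The set $K'=K\cap(B_a\times B_b)$ is compact and totally disconnected. The map sending a pair in $K'$ to the midpoint of its signals is continuous, and it is injective by (3).

Choose a compact open subset of $K'$ that contains $(a,b)$ and whose midpoints lie in the interior of $V_0$. Cover these midpoints by finitely many basic open sets whose closures lie in $V_0$ and avoid the other midpoints of $K'$. Their union $V$ is a neighborhood of $c$ that depends on finitely many coordinates. Its boundary $\partial V$ contains no midpoint of $K'$.

*Step 2: a function separating the two orbits.* Take $L\ge L_0$ so large that $V$ depends only on the coordinates $|i|\le L$. Put
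$$e_a(q)=\min_{y\in B_a}|\hat y-q|_L,\qquad e_b(q)=\min_{y\in B_b}|\hat y-q|_L,\qquad g=e_a-e_b .$$
Then $e_a+e_b\ge2s_L$, where $2s_L$ is the minimum of $|\hat y-\hat y'|_L$ over $B_a\times B_b$. By compactness, $s_L$ increases to $s$ as $L\to\infty$.

For small $\beta>0$ and large $L$, no $q\in\partial V$ has both $e_a(q)^2$ and $e_b(q)^2$ at most $s^2+k\beta$. Otherwise a coordinatewise limit, with $\beta\to0$ and $L\to\infty$, would give $q\in\partial V$ and $(y,y')\in B_a\times B_b$ with both signals within $s$ of $q$. Then $(y,y')\in K'$ and $q$ is its midpoint, contrary to Step 1.

Fix such a $\beta<\min(\kappa,s^2/k)$, small enough that
$$r':=(ks^2+\beta)^{1/2}<R.$$
Fix $t_*\in(0,1)$ with $t_*s<\eta$ and $c+tw\in V$ for $|t|\le t_*$. Finally, increase $L$ until $s_L^2\ge s^2-\beta$ and $s_L>(1-t_*)s$.

For $q\in\overline V$ with $g(q)=0$, these choices and (5) give the following.

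(i) Every $y\in X$ satisfies $|\hat y-q|_L^2\ge s^2-\beta$.

(ii) If some $y$ satisfies $|\hat y-q|_L^2\le s^2+k\beta$, then $y\in B$ and $q\in V$.

For $t_*\le t\le1$ we have $e_a(c+tw)\le(1-t)s<s_L$. Together with the symmetric estimate, this gives a third property.

(iii) $g(c+tw)$ is negative for $t\in[t_*,1]$ and positive for $t\in[-1,-t_*]$.

*Step 3: the cycles.* Let $\zeta>0$ be small. Choose $G>L+n$ with $d(T^ia,T^ib)<\zeta$ for $|i|\ge G$. A *block* is the orbit segment of $a$ or of $b$ over the times $|i|\le G$. By mixing, any two $\zeta$-balls in $X$ are joined by an orbit segment of one fixed length, which we call a connector.

Let $\Xi$ be an $(\ell,\delta)$-separated set with at least $C^{-1}e^{h\ell}$ points. For $\xi\in\Xi$, arrange $k+1$ blocks in the order $1,0,2,3,\dots,k$. Insert the orbit segment of $\xi$ of length $\ell$ immediately before block $k$, and join consecutive pieces by connectors.

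The total length is $m=\ell+\text{const}$, and the central times $j_l$ of the blocks do not depend on $\xi$. Since $k\ge2$, both block $0$ and the segment of $\xi$ lie between $j_1$ and $j_k$.

With the connectors held fixed, the choices of $a$ or $b$ in the blocks give $2^{k+1}$ pseudo-orbits with jumps at most $2\zeta$. Their signals are the vertices of a cube $Q_\xi\subset\mathbb R^m$. A point of this cube equals $c+t_lw$ on block $l$, where $t_0,\dots,t_k\in[-1,1]$.

Each pseudo-orbit is shadowed by an orbit in $X$. Apply (H1) on each of its $2k+3$ pieces and sum the geometric series. This shows that every vertex is within a distance $\omega$ of the delay vector of its shadowing orbit, where $\omega\to0$ as $\zeta\to0$, uniformly in $m$ and $\xi$. Choose $\zeta$ so that $\omega$ and the shadowing distance are less than $\kappa$, and
$$r:=s\sqrt k+2\omega<r'.$$
Every point of a $k$-face is within $s\sqrt k$ of a vertex. Hence the sphere $S_\xi=\partial Q_\xi$ lies in $A_m^r$.

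*Step 4: the detectors.* Let $p$ be the center of the face $t_0=1$ of $Q_\xi$. For $q\in\mathbb R^m$, let $q^l=(q_{j_l+i})_{|i|\le L}$ be its window at block $l$. Define
$$U_\xi=\{q\in A_m^{r'}:\ q^l\in V\text{ for }1\le l\le k,\ \ |q_i-p_i|<\eta\text{ for }j_1\le i\le j_k\},$$
$$g_\xi(q)=\big(g(q^1),\dots,g(q^k)\big).$$
To prove that this is a detector, take $q\in A_m^{r'}\cap\overline{U_\xi}$ with $g_\xi(q)=0$. We must show that $q\in U_\xi$.

Choose $y\in X$ with $|q-\Phi_m(y)|^2<ks^2+\beta$. By (i), each of the $k$ windows contributes at least $s^2-\beta$ to this sum. Each therefore contributes at most $s^2+k\beta$. By (ii), $q^l\in V$ and $T^{j_l}y\in B$ for $1\le l\le k$.

Call the intervals $|i-j_l|\le J$, $1\le l\le k$, the *cores*. By (5), $|q_i-p_i|\le\kappa<\eta$ on the cores, and each core contributes at least $s^2-\kappa$ to the sum. Consequently
$$|q_i-\hat y_i|\le\sqrt{(k+1)\kappa}\quad\text{outside the cores}. \tag{6}$$

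Let $I$ be the interval between two consecutive cores. Let $x$ shadow the pseudo-orbit that uses $a$ in every block. On $I$ we have $|p_i-\hat x_i|\le2\kappa$ and $|q_i-p_i|\le\eta$. With (4) and (6), this gives $|\hat x_i-\hat y_i|\le3\eta$. By (F), the two orbits are within $\delta$ on $I$.

At both ends of $I$ the orbits are within $3\kappa$, because $T^{j_l}y\in B$. By (H1), they are within $6C_0\kappa$ on all of $I$. Now (4) and (6) give $|q_i-p_i|<\eta$ on $I$. Thus $q\in U_\xi$.

*Step 5: the values.* By (iii), $g_\xi$ has no zero on the faces $t_l=\pm1$ with $l\ge1$. The face $t_0=-1$ misses $U_\xi$, because $\hat a$ and $\hat b$ differ by more than $3\eta$ somewhere in block $0$.

On the face $t_0=1$, all zeros lie in the box $[-t_*,t_*]^k$, which is contained in $U_\xi$. There the $l$-th component of $g_\xi$ depends only on $t_l$ and has opposite signs at $\pm t_*$. The value on $S_\xi$ is therefore $\pm1$.

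For $\xi'\ne\xi$, (F) shows that the signals of the inserted segments differ somewhere by more than $3\eta$. Hence $S_{\xi'}$ misses $U_\xi$. Lemma 2 now gives at least $C^{-1}e^{hm}$ bars containing $[r,r']$, and we take $\varepsilon_0=r'-r$. ∎

These holes are short-lived. By (i), the zero sets of the detectors miss $A_m^{r_0}$ for $r_0^2=k(s^2-\beta)$. Each cube is filled by radius $s\sqrt{k+1}+2\omega$. The classes are thus born near $s\sqrt k$ and die by about $s\sqrt{k+1}$, whatever the value of $m$.

### B. The Hénon, Lorenz and Rössler systems

Without uniform hyperbolicity, closest pairs need not exist. We therefore use a different construction, which places the cycles at the two ends of the delay window.

For $0<\alpha<1$, let $c^\alpha$ be the closure of the smooth functions in the $\alpha$-Hölder norm. This Banach space contains all Lipschitz functions. Let $h_{\rm hyp}$ be the supremum of the entropies of basic sets in $X$, or zero if there are none.

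**Theorem 3.** *Let $T$ be a surface diffeomorphism or the time-$\tau$ map of a three-dimensional flow, and assume (P). For generic $f\in c^\alpha$, all $k\ge2$ and all $R>0$,*
$$h_{\rm hyp}\le\hbar_k(R)\le h.$$
*If $X$ is locally maximal, then $\hbar_k(R)=h$.*

Attracting sets are locally maximal. The invertible Hénon maps have finitely many points of each period [23], so they satisfy (P). A three-dimensional flow satisfies (P) if $X$ contains finitely many equilibria and no closed orbit with a period among $\tau,\dots,7\tau$. The latter holds for all small $\tau$ [24]. The theorem thus applies to the attracting sets of all three model systems of [3].

*Proof.* The observables with $\Phi_{2D+1}$ injective are dense by (P). They form a countable intersection of open sets, because separating all pairs at distance at least $1/j$ is an open condition. Theorem 1 therefore gives the upper bound generically.

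In these dimensions, every ergodic measure of positive entropy is hyperbolic by Ruelle's inequality. Its entropy is approximated by that of basic sets arbitrarily near its support. This is Katok's horseshoe theorem [15, Supplement], extended to flows in [25]. If $X$ is locally maximal, these sets lie in $X$, and the variational principle gives $h_{\rm hyp}=h$.

For the lower bound, fix $k$, $R$, $\gamma>0$, a basic set $\Lambda\subset X$, and a $T$-ergodic measure $\mu$ on $\Lambda$ with entropy $h_\mu>0$. It suffices to show that $\hbar_k(R)\ge h_\mu-\gamma$ on an open dense subset of $c^\alpha$. A countable intersection then completes the proof.

*Step 1: initial choices.* Choose nonperiodic points $z_-,z_+\in\operatorname{supp}\mu$ on different $T$-orbits. Put $n=\max(2D+1,D+k)$.

Let $f_0$ be a smooth observable whose $n$-delay map $\Psi$ is injective on $X$ and has injective differential at $z_\pm$. Such observables are dense. Indeed, the differentials of $f_0$ at the distinct points $T^iz_\pm$ can be varied independently, so the second condition is $C^1$-open and dense.

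Choose $\delta\le\delta_0$ so small that the $2n$ sets $T^iB(z_\pm,2\delta)$, $0\le i<n$, are disjoint, and
$$\liminf_{m\to\infty}-\frac1m\log\mu\big(B_m(x,\delta)\big)>h_\mu-\gamma\quad\text{for }\mu\text{-almost every }x. \tag{7}$$
This is possible because the left side does not increase along orbits, so it is almost everywhere constant, and it tends to $h_\mu$ as $\delta\to0$ by the Brin–Katok theorem [26]. Take $\eta$ from (F) for $f_0$.

*Step 2: the perturbation.* Put $\theta=\Gamma\rho$. We first choose $\Gamma$ large and then $\rho$ small, both independently of $m$. Set $k_-=1$ and $k_+=k-1$.

In the affine normal space to $\Psi$ at $\Psi(z_\pm)$, choose a round $k_\pm$-sphere $S_\pm$ of radius $\theta$ through $\Psi(z_\pm)$. Let $o_\pm$ be the antipode of that point. Near $\Psi(z_\pm)$, the set $\Psi(X)$ lies in a smooth $D$-manifold whose tangent plane is at distance $2\theta$ from $o_\pm$. Hence, for small $\rho$,
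$$\operatorname{dist}(o_\pm,\Psi(X))>\theta. \tag{8}$$

Choose $(\theta/100)$-nets $\sigma_\pm^1,\dots,\sigma_\pm^N$ of the two spheres, with $N$ depending only on $k$. By (H3), choose points $u_-^i\in W^s(z_-)$ and $u_+^i\in W^u(z_+)$, $1\le i\le N$, within $\rho$ of $z_\pm$ and at mutual distances at least $c_N\rho$.

Define $G_\pm:M\to S_\pm-\Psi(z_\pm)$ as follows. Within distance $c_N\rho/8$ of $u_\pm^i$, it equals $\sigma_\pm^i-\Psi(z_\pm)$. Outside the balls of radius $c_N\rho/4$ about these points, it is zero. In between, it runs along a great-circle arc at constant speed as a function of the distance to $u_\pm^i$.

The map $G_\pm$ is supported in $B(z_\pm,2\rho)$ and has norm at most $2\theta$. Its Lipschitz constant is bounded independently of $\rho$. Writing $G_{\pm,t}$ for its components, put
$$f_1=f_0+\sum_\pm\sum_{t=0}^{n-1}G_{\pm,t}\circ T^{-t}.$$
Then $\|f_1-f_0\|_\alpha=O(\rho^{1-\alpha})$. The $n$-delay map of $f_1$ equals $\Psi+G_\pm$ on $B(z_\pm,2\delta)$.

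We prove the lower bound for every $f$ with $\|f-f_1\|_\alpha<\rho^2$. This supplies an open set arbitrarily close to $f_0$. From now on $\Phi_m$ refers to $f$.

*Step 3: the cycles.* Put $\ell=m-n$, and take small neighborhoods $O_\pm\subset B(z_\pm,\rho)$ of $z_\pm$. By ergodicity, $\mu(O_-\cap T^{-\ell}O_+)$ is bounded below by a positive constant for infinitely many $m$. For the large ones among them, (7) shows that $\Lambda\cap O_-\cap T^{-\ell}O_+$ contains an $(m,\delta)$-separated set $\Xi$ with
$$\#\Xi\ge C^{-1}e^{(h_\mu-\gamma)m}.$$

Let $x\in\Xi$ and $1\le i,j\le N$. If $O_\pm$ are small and $m$ is large, (H2) provides $y\in W^s(x)$ close to $u_-^i$. It then provides a point of $W^u(T^\ell y)$ close to $u_+^j$. Let $x^{ij}\in\Lambda$ be the $\ell$-th preimage of this point.

The points $x^{ij}$ and $T^\ell x^{ij}$ lie in the inner balls about $u_-^i$ and $u_+^j$, respectively. Moreover,
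$$d(T^tx^{ij},T^tx)\le C\rho(\lambda^t+\lambda^{\ell-t}),\qquad0\le t\le\ell, \tag{9}$$
with $C$ independent of $\rho$ and $\Gamma$.

Let $\pi_x$ consist of the middle $m-2n$ coordinates of $\Phi_m(x)$. We claim that
$$|\Phi_m(x^{ij})-(\sigma_-^i,\pi_x,\sigma_+^j)|\le\theta/100. \tag{10}$$
The contribution of $f-f_1$ is $O(\rho^2)$. Apart from this, the first and last $n$ coordinates contribute at most $C\rho$, with $C$ independent of $\Gamma$. By (9), so does $f_0$ on the middle coordinates.

It remains to consider $f_1-f_0$ on the middle coordinates. Fix $t_1$. Since $z_\pm$ have distinct nonperiodic orbits, for small $\rho$ both orbits in (9) avoid the support of $f_1-f_0$ at the times $n\le t\le t_1$ and $\ell-t_1\le t<\ell$. The other times contribute $O(\rho\lambda^{t_1})$, by the uniform Lipschitz bound. This contribution is therefore $o(\rho)$. Taking $\Gamma$ large and then $\rho$ small proves (10).

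It follows that the closed oriented $k$-manifold
$$S_x=S_-\times\{\pi_x\}\times S_+$$
lies in $A_m^{\theta/20}$.

*Step 4: the detectors.* Let $q_-$ and $q_+$ be the first and last $n$ coordinates of $q\in\mathbb R^m$. Let $g(q)\in\mathbb R^k$ be the pair of orthogonal projections of $q_\pm-o_\pm$ onto the tangent spaces of $S_\pm$ at $o_\pm$. Put
$$U_x=\{q\in A_m^{\theta/8}:\ |q_\pm-o_\pm|<\theta/2,\ \ |q_t-f_0(T^tx)|<\eta\text{ for }0\le t<m\}.$$

Suppose that $q\in A_m^{\theta/8}\cap\overline{U_x}$ and $g(q)=0$. Choose $y\in X$ with $|q-\Phi_m(y)|<\theta/8$. The $f_0$-signals of $x$ and $y$ differ by at most $\eta+O(\rho)$ on $[0,m)$. By (F), $d_m(x,y)\le\delta$, and in particular $y\in B(z_-,2\delta)$.

The point $\Psi(y)+G_-(y)$ is within $5\theta/8+O(\rho^2)$ of $o_-$. By (8), $G_-(y)\ne0$, so $d(y,z_-)\le2\rho$. Since $\Psi(z_-)+G_-(y)\in S_-$ and $\Gamma$ is large, we obtain $\operatorname{dist}(q_-,S_-)<\theta/4$.

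The vector $q_--o_-$ is normal to $S_-$ and has length at most $\theta/2$. Thus $o_-$ is the point of $S_-$ nearest to $q_-$, and $|q_--o_-|<\theta/4$. In the same way, $d(T^\ell y,z_+)\le2\rho$ and $|q_+-o_+|<\theta/4$.

The orbits of $x$ and $y$ are now within $3\rho$ at times $0$ and $\ell$. By (H1), $d_m(x,y)=O(\rho)$. Hence $|q_t-f_0(T^tx)|=O(\rho)<\eta$ for all $t$, and $q\in U_x$. So $(U_x,g)$ is a detector.

*Step 5: the values.* Every coordinate of every point of $S_x$ is within $O(\rho)$ of the $f_0$-signal of $x$. The only zero of $g$ on $S_x\cap U_x$ is $(o_-,\pi_x,o_+)$, where $g$ is a local chart. The value on $S_x$ is therefore $\pm1$.

By (F), $S_{x'}$ misses $U_x$ for every other $x'\in\Xi$. Lemma 2 gives $\#\Xi$ bars containing $[\theta/20,\theta/8]$. Since $\theta<R$ for small $\rho$, we conclude that $\hbar_k(R)\ge h_\mu-\gamma$. ∎

### C. Toral automorphisms

Theorem 2 applies to hyperbolic toral automorphisms such as the cat map. For these systems degree one behaves differently from all higher degrees.

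**Theorem 4.** *Let $T$ be a hyperbolic automorphism of $X=\mathbb T^D$, and let $f$ be faithful. Then $N_1(m;\varepsilon,R)=O(m)$ for all $\varepsilon,R>0$.*

*Proof.* Every counted bar contains one of finitely many fixed intervals $[r,r']$ with $r'-r=\varepsilon/3$. For $m\ge n$, the space $H_1(A_m)$ has dimension $D$. It therefore suffices to show that the image of $H_1(A_m^r)$ in $H_1(A_m^{r'},A_m)$ has dimension $O(m)$.

Each loop in $A_m^r$ is homotopic to a polygon whose edges are chords $[\Phi_m(x),\Phi_m(y)]$ of length less than $2r$. Fix such a chord, and fix $r''\in(r,r')$. We split the chord into chords that are localized in time.

Call $i\in[0,m)$ *exceptional* if $i\in\{0,m-1\}$ or $d(T^ix,T^iy)>\delta_0$. By (F), there are at most $J$ exceptional times, with $J$ independent of $m$. For a large constant $W$, let $t_1<\dots<t_N$ be the times in $[0,m)$ at distance exactly $W$ from the exceptional set. Such times exist when $m$ is large. By (H1), the two orbits are within $C\lambda^W$ at these times.

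Let $z_l$ be the point for which $T^{t_l}(z_l-x)$ is a small unstable vector and $T^{t_l}(z_l-y)$ is a small stable vector. Put $z_0=y$ and $z_{N+1}=x$.

Up to an error $C\lambda^{\alpha W}$, the vector $\Phi_m(z_l)$ agrees with $\Phi_m(x)$ before time $t_l$ and with $\Phi_m(y)$ from then on. Any such hybrid vector lies on the sphere having the original chord as a diameter. For large $W$, all the $\Phi_m(z_l)$ thus lie in a ball of radius less than $r''$.

Every point of their convex hull is then within $r''$ of one of them. Hence the class of the original chord is the sum of the classes of the chords from $z_l$ to $z_{l+1}$. Each of these is shorter than $2r''$.

Put $v=z_{l+1}-z_l$. For $1\le l<N$, the vector $T^{t_l}v$ is small and unstable, and $T^{t_{l+1}}v$ is small and stable. If no exceptional time lies between $t_l$ and $t_{l+1}$, the whole orbit of $v$ is small, so $v=0$. Otherwise $t_{l+1}-t_l\le2JW$. Then $T^{t_l}v$ lies in the intersection of fixed compact discs in the stable and unstable leaves of $0$, which is a finite set. Similarly, $v$ lies in a fixed stable disc when $l=0$, and $T^{m-1}v$ lies in a fixed unstable disc when $l=N$.

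The localized chords thus belong to at most $m+2$ families
$$\big(T^{-j}u,\ T^{-j}(u+v')\big),\qquad(u,v')\in X\times\Sigma,$$
where $\Sigma$ is the finite set, the stable disc (with $j=0$), or the unstable disc (with $j=m-1$). In each family the $i$-th coordinate of the chord vector is at most $C\lambda^{\alpha|i-j|}$ in absolute value. The chord length therefore has a modulus of continuity in $(u,v')$ that is independent of $m$ and $j$.

Cover $X\times\Sigma$ by a bounded number of path-connected sets on which the length varies by less than $2(r'-r'')$. Chords shorter than $2r''$ that belong to one such set are homotopic in $(A_m^{r'},A_m)$. Each family thus contributes a bounded number of classes. ∎

### D. Finite time series

The results above concern the whole reconstructed set. They also determine how much data is needed to see its barcode.

**Corollary.** *In the setting of Theorem 2, fix $0<\varepsilon<\varepsilon_0$. The smallest subset of $A_m$ whose degree-$k$ barcode is within bottleneck distance $\varepsilon/4$ of that of $A_m$ has $e^{hm+O(\log m)}$ points.*

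*Proof.* The net in the proof of Theorem 1 gives the upper bound.

Conversely, by Theorem 2, any such subset $P$ has at least $C^{-1}e^{hm}$ bars longer than $\varepsilon/2$ and born by radius $R+\varepsilon/4$. Apply the proof of Theorem 1 to a net of $P$, using (2) with $\gamma=0$. It shows that $P$ has at most $m^C\,\#P$ such bars. ∎

Coarse-graining by a net is therefore optimal up to a polynomial factor. A record of $N$ samples can reproduce the barcode to this accuracy only if
$$m\le h^{-1}\log N+O(\log\log N).$$

## IV. SUMMARY AND CONCLUSION

The number of bars in a delay reconstruction has been determined on the exponential scale. In every degree $k\ge2$ its growth rate is the topological entropy. This holds for almost every smooth observable on a mixing hyperbolic set, where the count is exact up to a polynomial factor. Under the usual condition on periodic points, it also holds for generic Hölder observables on attracting sets of surface diffeomorphisms and three-dimensional flows. Degree one can grow much more slowly.

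For these systems the question raised in [3] has a negative answer: there is no embedding dimension beyond which the topological noise of the reconstructed set stays absent. A lasting decline of the noise in a record of fixed length reflects the finiteness of the record.

The theorems are asymptotic in $m$, so they do not conflict with the low-dimensional computations of [3]. They concern bars born at bounded radius. Theorem 3 is a statement about generic observables, and it leaves open the lower bound for a prescribed coordinate function at the classical Hénon, Lorenz or Rössler parameters.
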